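\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Aw}{\mathbb{A}_\alpha}
\newcommand{\Bw}{\mathbb{B}_\alpha}
\newcommand{\wf}{\mathrm{wf}_\alpha}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\rep}[1]{\lceil #1\rceil}
\newcommand{\inv}{^{-1}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{Adding successor with a buffer: A short proof of the\\
transfer theorem for separation and covering}
\author{Claude}
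\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class $\Cs$ separates one language from another when some member of $\Cs$
includes the first and misses the second. Covering extends this notion to
several languages. Place and Zeitoun proved that, under standard closure
hypotheses, separation and covering for the class $\Cs\circ\su$, which models
the addition of successor to a logic, reduce to the same problems for $\Cs$.
Their theorem has a version for finite words and one for infinite words.

We give a short and elementary proof of both versions. The difficult
implication comes from a single transducer, which stores the shortest suffix
of its input that lies in a given right ideal. For finite words, its
correctness is a one-line identity. For infinite words, it follows by grouping
a product in two ways, and neither Ramsey's theorem nor factorization forests
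are needed. The proof also lowers the bounds in both statements.
\end{abstract}

\section{Introduction}

\noindent\textbf{Context.}
Many fragments of first-order logic over words come in two variants. The weak
one compares positions using only their order. The strong one may also say
that two positions are consecutive. It is desirable to solve decision problems
for the weak variant only, and to carry the solutions over to the strong one.
The problems considered here are \emph{separation}, which asks whether some
sentence holds on all words of one regular language and on no word of another,
and its generalization, \emph{covering}.

Place and Zeitoun~\cite{pz15,pz17} obtained such a transfer. They describe the
passage to the strong variant by an operation $\Cs\mapsto\Cs\circ\su$ on
classes of languages. The main theorem of~\cite{pz17} reduces
$(\Cs\circ\su)$-covering to $\Cs$-covering, over finite and over infinite
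words. It applies to two-variable logic and to the levels of the quantifier
alternation hierarchy, and it has a counterpart for modular
predicates~\cite{prw}.

\head{State of the art.}
The underlying idea goes back to the delay theorem of
Straubing~\cite{straubing} and Tilson~\cite{tilson}. One can cut a word at
bounded intervals and insert an idempotent at each cut without changing the
image of the word in a finite monoid. Steinberg~\cite{steinberg} extended the
delay theorem to pointlike sets, the algebraic form of covering, and Costa,
Nogueira and Teixeira~\cite{cnt} used the idea for pointlike reducibility.
These four works concern pseudovarieties, and therefore classes of languages
of finite words that are closed under complement. To our knowledge, the only
proof of the theorem in its full generality is that of~\cite{pz17}.

The work lies in choosing the cuts and the idempotents \emph{locally}, that
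is, by looking at a bounded number of letters. In~\cite{pz17}, certain
positions are marked and shown to be frequent. A case analysis then shows that
a window of doubled length determines the previous marked position, its
idempotent and the factor read since, with separate arguments for the two ends
of the word. Infinite words require a second kind of marked position, whose
frequency is derived from Simon's factorization forest theorem~\cite{simon}.
The infinite products before and after insertion are then compared using
Ramsey's theorem and three identities between the elements that it provides.

\head{Contributions.}
We replace all of this by one transducer. It has a \emph{buffer}, which holds
the shortest suffix of the input that belongs to a fixed right ideal $I$. The
image of each word of $I$ absorbs an idempotent on its \emph{left}, and the
transducer inserts this idempotent in front of the buffer. This has three
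consequences.
\begin{itemize}
\item No earlier cut has to be recovered. Since $I$ is a right ideal, the
  buffer and the next letter determine the next buffer, and hence the output.
\item For finite words, the output followed by the buffer always has the same
  image as the input. This invariant is checked in one line and covers short
  words as well.
\item For infinite words, a suitable choice of $I$ makes each inserted
  idempotent redundant in the presence of the next one. The infinite product
  is then preserved by associativity alone.
\end{itemize}
The proof uses only the pigeonhole principle and the existence of idempotent
powers in a finite semigroup. The hypotheses and the reduction are exactly
those of~\cite{pz17}. The bound on the length of suffixes drops from $2|M|$ to
$|M|$ for finite words, and from $2^{3|S_+|+1}$ to $2^{|S_+|}$ for infinite
words.

Several ingredients are not new. The plan, with one map in each direction, is
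taken from~\cite{pz17}, and our proof of the easier implication is a condensed
form of the pumping argument given there. Making an extremal choice of cut so
that cuts move monotonically is a device from the literature on the delay
theorem. The closest construction we know is in~\cite[Section~5]{cnt}, where
each window of fixed length is cut at the first repetition among the images of
its prefixes. For pseudovarieties, windows of length about $|M|$ were already
known to suffice~\cite{steinberg,cnt}. Finally, an exponential bound for
finding an idempotent factor is due to Hall and Sapir~\cite{hs} (see
also~\cite{jecker}); we include a standard short argument for it. What we add
is the buffer, which serves both settings, and the treatment of infinite
products.

\head{Organization of the paper.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:fin} states
and proves the theorem for finite words. Section~\ref{sec:inf} does the same
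for infinite words.

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the notions that are common to both settings. They
agree with those of~\cite{pz17}.

\subsection{Words and classes of languages}

Alphabets are finite. We write $A^*$, $A^+$ and $A^\omega$ for the sets of
finite, nonempty finite and infinite words over $A$, and $\varepsilon$ for the
empty word. Infinite words are called \emph{$\omega$-words}. A \emph{class of
languages} $\Cs$ assigns to every alphabet $A$ a family $\Cs(A)$ of subsets of
$A^*$. It is:
\begin{itemize}
\item a \emph{lattice} if each $\Cs(A)$ contains $\emptyset$ and $A^*$ and is
  closed under union and intersection;
\item \emph{nontrivial} if some $\Cs(A)$ has a member other than $\emptyset$
  and $A^*$;
\item \emph{closed under right quotient} if $Ku\inv=\{w\mid wu\in K\}$ is in
  $\Cs(A)$ whenever $K\in\Cs(A)$ and $u\in A^*$;
\item \emph{closed under inverse image} if $h\inv(K)\in\Cs(A)$ whenever
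  $K\in\Cs(B)$ and $h:A^*\to B^*$ is a morphism, possibly erasing.
\end{itemize}
Classes and lattices of \emph{$\omega$-languages} are defined with $A^\omega$
in place of $A^*$. A morphism $h:A^*\to B^*$ acts on $\omega$-words letter by
letter. For $K\subseteq B^\omega$, closure under inverse image refers to
$h\inv(K)=\{w\in A^\omega\mid h(w)\in K\}$.

\subsection{Decision problems}

Let $\Ds$ be a class, $L$ a language and $\Lb$ a finite multiset of languages.
The pair $(L,\Lb)$ is \emph{$\Ds$-coverable} if there is a finite set $\Kb$ of
languages of $\Ds$ such that $L\subseteq\bigcup_{K\in\Kb}K$ and each $K\in\Kb$
is disjoint from some member of $\Lb$. We call $\Kb$ a \emph{separating
cover}. We say that $L$ is \emph{$\Ds$-separable} from $L'$ if $(L,\{L'\})$ has
a separating cover made of one language of $\Ds$.

Let $X\subseteq A^*$. We say that a map $\varphi:X\to B^*$ \emph{pulls $\Ds'$
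back to $\Ds$} if for every $K\in\Ds'(B)$, there is $H_K\in\Ds(A)$ such that
$H_K\cap X=\varphi\inv(K)$. These definitions, and the next lemma, apply
without change to $\omega$-languages.

\begin{lemma}\label{lem:pull}
Assume that $\varphi:X\to B^*$ pulls $\Ds'$ back to $\Ds$. For $0\le i\le m$,
let $L_i\subseteq X$ and $L'_i\subseteq B^*$ satisfy
$\varphi(L_i)\subseteq L'_i$. If $(L'_0,\{L'_1,\dots,L'_m\})$ is
$\Ds'$-coverable, then $(L_0,\{L_1,\dots,L_m\})$ is $\Ds$-coverable.
\end{lemma}

\begin{proof}
Replace each member $K$ of a separating cover by $H_K$. If $w\in L_0$, then
$\varphi(w)$ lies in some $K$, so $w\in H_K$. If $K\cap L'_i=\emptyset$, then
$H_K\cap L_i=\emptyset$.
\end{proof}

\subsection{Suffix languages}

The \emph{$k$-suffix} of a word $w$ is its suffix of length $\min(k,|w|)$. A
language belongs to $\su_k$ if membership of a word depends only on its
$k$-suffix. Equivalently, it is a Boolean combination of languages $A^*u$ with
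$|u|\le k$. The classes $\su_k$ increase with $k$, and $\su$ is their union.

\section{The reduction for finite words}\label{sec:fin}

In this section, we define enrichment and well-formed words, state the
theorem, and prove its two nontrivial implications.

\subsection{Enrichment}

Let $\Pb$ be a finite partition of $A^*$, and write $[u]$ for the block that
contains $u$. For $u\in A^*$ and a finite or infinite word
$w=a_1a_2a_3\cdots$, define the following words over the alphabet
$\Pb\times A$:
\[
  \delta_\Pb(u,w)=([u],a_1)\,([ua_1],a_2)\,([ua_1a_2],a_3)\cdots
  \qquad\text{and}\qquad \tau_\Pb(w)=\delta_\Pb(\varepsilon,w).
\]
We call $\Pb$ a \emph{$\Ds$-partition} if its blocks belong to $\Ds$. The
\emph{$\Ds$-enrichment} $\Cs\circ\Ds$ of a class $\Cs$ consists of the
languages
\[
  \bigcup_{P\in\Pb}\bigl(P\cap\tau_\Pb\inv(L_P)\bigr),
\]
where $\Pb$ is a $\Ds$-partition of $A^*$ and $L_P\in\Cs(\Pb\times A)$ for each
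$P\in\Pb$. The classes $\Cs\circ\su_k$ increase with $k$. Since partitions are
finite, their union is $\Cs\circ\su$.

\subsection{Well-formed words}

Fix a morphism $\alpha:A^*\to M$ into a finite monoid. It \emph{recognizes}
$L\subseteq A^*$ if $L=\alpha\inv(\alpha(L))$. Let $S=\alpha(A^+)$ and
$S^1=S\cup\{1_M\}$, and let $E$ be the set of idempotents of $S$. We use an
extra symbol $\square$, with the convention that \emph{$\square$ is omitted
from all products}. Define an alphabet $\Aw$ and a morphism $\eval:\Aw^*\to M$
by
\[
  \Aw=(E\cup\{\square\})\times S^1\times(E\cup\{\square\}),
  \qquad \eval((e,s,f))=esf.
\]
A word over $\Aw$ is \emph{well-formed} if it can be written
\[
  (e_0,s_1,e_1)(e_1,s_2,e_2)\cdots(e_{m-1},s_m,e_m)
\]
with $m\ge1$, $e_0=e_m=\square$ and $e_1,\dots,e_{m-1}\in E$. Let $W$ be the
set of well-formed words. For $L$ recognized by $\alpha$, set
\[
  \wf(L)=\{w\in W\mid\eval(w)\in\alpha(L)\}.
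\]
We apply $\wf$ to a multiset elementwise.

\subsection{Main theorem}

\begin{theorem}[Place and Zeitoun~\cite{pz17}, for $n=2|M|$]\label{thm:fin}
Let $\Cs$ be a nontrivial lattice closed under right quotient and inverse
image. Assume that $\alpha:A^*\to M$ recognizes $L$ and all members of the
finite multiset $\Lb$. For every $n\ge|M|$, the following are equivalent:
\begin{enumerate}
\item[(1)] $(L,\Lb)$ is $(\Cs\circ\su)$-coverable.
\item[(2)] $(L,\Lb)$ is $(\Cs\circ\su_n)$-coverable.
\item[(3)] $(\wf(L),\wf(\Lb))$ is $\Cs$-coverable.
\end{enumerate}
\end{theorem}

The languages $\wf(L)$ are regular and computable from $\alpha$ and
$\alpha(L)$, so the theorem is an effective reduction.

\begin{remark}\label{rem:sep}
We transport covers only through Lemma~\ref{lem:pull}, which turns a cover
with one member into a cover with one member. Hence the same proof gives the
corresponding equivalences for separation.
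\end{remark}

The implication $(2)\Rightarrow(1)$ holds because
$\Cs\circ\su_n\subseteq\Cs\circ\su$. We prove $(1)\Rightarrow(3)$ and
$(3)\Rightarrow(2)$ in turn.

\subsection{From $(\Cs\circ\su)$-covers to $\Cs$-covers}\label{sec:gamma}

This direction follows~\cite{pz17}. Each idempotent is replaced by a word so
long that a $k$-suffix cannot reach across it.

\begin{proposition}\label{prop:gamma}
For every $k\ge1$, there is a map $\gamma:W\to A^*$ such that:
\begin{enumerate}
\item[(1)] $\alpha(\gamma(w))=\eval(w)$ for all $w\in W$.
\item[(2)] $\gamma$ pulls $\Cs\circ\su_k$ back to $\Cs$.
\end{enumerate}
\end{proposition}

Let us first deduce $(1)\Rightarrow(3)$. A separating cover of $(L,\Lb)$ in
$\Cs\circ\su$ is finite, so it lies in $\Cs\circ\su_k$ for some $k\ge1$. By
the first item, $\gamma(\wf(L'))\subseteq L'$ for every $L'$ recognized
by~$\alpha$. By the second, Lemma~\ref{lem:pull} applies and yields~(3).

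\head{Proof of Proposition~\ref{prop:gamma}: definition of $\gamma$ and first
item.}
For each $s\in S$, pick a nonempty word $\rep s$ with image $s$. Let
$\rep\square=\varepsilon$, and let $\rep{1_M}=\varepsilon$ if $1_M\notin S$.
We take for $\gamma$ the restriction to $W$ of the morphism given by
\[
  \gamma((e,s,f))=\rep e^k\,\rep s\,\rep f^k .
\]
The morphisms $\alpha\circ\gamma$ and $\eval$ agree on letters, which proves
the first item.

\head{Proof of Proposition~\ref{prop:gamma}: second item.}
Let $K=\bigcup_{P\in\Pb}(P\cap\tau_\Pb\inv(L_P))$, where $\Pb$ is an
$\su_k$-partition and each $L_P$ is in $\Cs$. Define a morphism
$\beta:\Aw^*\to(\Pb\times A)^*$ by $\beta(b)=\delta_\Pb(\rep e^k,\gamma(b))$
for $b=(e,s,f)$.

Let $w=b_1\cdots b_m\in W$, and let $e$ be the first component of $b_i$. The
words $\gamma(b_1\cdots b_{i-1})$ and $\rep e^k$ have the same $k$-suffix.
Indeed, both are empty if $i=1$. Otherwise, the former ends with the latter,
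which has length at least $k$. Appending a common word preserves equality of
$k$-suffixes, so
\begin{equation}\label{eq:beta}
  \delta_\Pb\bigl(\gamma(b_1\cdots b_{i-1}),\gamma(b_i)\bigr)=\beta(b_i).
\end{equation}
Concatenating these equalities gives $\tau_\Pb(\gamma(w))=\beta(w)$.

We must also test whether $\gamma(w)\in P$. The suffix $\gamma(b_m)$ is either
all of $\gamma(w)$ or has length at least $k$, so this is equivalent to
$\gamma(b_m)\in P$. As $\Cs$ is nontrivial, there are an alphabet $D$, a
language $T\in\Cs(D)$ and words $u\in T$ and $v\in D^*\setminus T$. Let
$h_P:\Aw^*\to D^*$ be the morphism that sends each letter $b=(e,s,\square)$ to
$u$ if $\gamma(b)\in P$ and to $v$ otherwise, and that erases all other
letters. Then $h_P(w)=h_P(b_m)$, which is in $T$ exactly when
$\gamma(w)\in P$. Therefore,
\[
  H_K=\bigcup_{P\in\Pb}\bigl(h_P\inv(T)\cap\beta\inv(L_P)\bigr)
\]
satisfies $H_K\cap W=\gamma\inv(K)$. It belongs to $\Cs$, which is a lattice
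closed under inverse image.\qed

\subsection{From $\Cs$-covers to $(\Cs\circ\su)$-covers}\label{sec:eta}

We come to the main implication.

\begin{proposition}\label{prop:eta}
There is a map $\eta:A^*\to\Aw^*$ such that:
\begin{enumerate}
\item[(1)] $\eta(w)$ is well-formed and $\eval(\eta(w))=\alpha(w)$ for all
  $w\in A^*$.
\item[(2)] $\eta$ pulls $\Cs$ back to $\Cs\circ\su_{|M|}$.
\end{enumerate}
\end{proposition}

By the first item, $\eta(L')\subseteq\wf(L')$ for every $L'$ recognized by
$\alpha$. Thus, $(3)\Rightarrow(2)$ follows from Lemma~\ref{lem:pull}, and
only the proposition is left to prove.

\head{Anchored ideals.}
An \emph{anchored ideal of delay $d$} is a set $I\subseteq A^+$, together with
an idempotent $e(u)\in E$ for each $u\in I$, such that:
\begin{enumerate}
\item[(a)] $IA^*\subseteq I$.
\item[(b)] $e(u)\,\alpha(u)=\alpha(u)$ for all $u\in I$.
\item[(c)] Every word of length $d$ has a suffix in $I$.
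\end{enumerate}
We set $e(u)=\square$ for $u\notin I$, so that (b) holds for all $u\in A^*$.

\begin{lemma}\label{lem:finideal}
There is an anchored ideal of delay $|M|$.
\end{lemma}

\begin{proof}
Let $I$ consist of the nonempty words $u$ such that $e\alpha(u)=\alpha(u)$ for
some $e\in E$, and let $e(u)$ be any such $e$. Then (a) and (b) are clear. A
word of length $|M|$ has $|M|+1$ suffixes, so two of them, $v$ and $xv$ with
$x\neq\varepsilon$, have the same image. Hence
$\alpha(x)\alpha(xv)=\alpha(xv)$, and the idempotent power of $\alpha(x)$
witnesses that $xv\in I$.
\end{proof}

\head{The transducer.}
Fix any anchored ideal $I$, of delay $d$. The \emph{buffer} of $w\in A^*$ is
\[
  \sigma(w)=\begin{cases}
    \text{the shortest suffix of $w$ that is in $I$} & \text{if there is one,}\\
    w & \text{otherwise.}
  \end{cases}
\]
By (c), $\sigma(w)$ is also the buffer of the $d$-suffix of $w$. Hence buffers
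have length at most $d$, and the sets $\sigma\inv(q)$, for $q$ a buffer, form
an $\su_d$-partition $\Pb$. In letters of $\Pb\times A$, we write $q$ for the
block $\sigma\inv(q)$.

Let $q=\sigma(w)$ and $a\in A$. If $q\notin I$, then $q=w$. If $q\in I$, then
by (a), the suffix $qa$ of $wa$ is in $I$, and so $\sigma(wa)\in I$. In both
cases,
\begin{equation}\label{eq:update}
  \sigma(wa)=\sigma(qa).
\end{equation}
We write $q\xrightarrow{a\mid z}r$, and speak of a \emph{transition}, when $q$
is a buffer, $r=\sigma(qa)$ and $qa=zr$. Thus, $a$ enters the buffer on the
right and the word $z$ leaves it on the left. Each pair $(q,a)$ determines one
transition, and we define a morphism $\theta:(\Pb\times A)^*\to\Aw^*$ by
\[
  \theta(q,a)=\begin{cases}
    \bigl(e(q),\ \alpha(z)e(r),\ e(r)\bigr) & \text{if } r\in I,\\
    \varepsilon & \text{otherwise.}
  \end{cases}
\]
If $r\notin I$, then $q\notin I$ and $z=\varepsilon$. So in both cases,
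\begin{equation}\label{eq:value}
  \eval(\theta(q,a))=e(q)\,\alpha(z)\,e(r).
\end{equation}

Given a finite or infinite word $w=a_1a_2\cdots$, let
$q_i=\sigma(a_1\cdots a_i)$. By~\eqref{eq:update}, these buffers form a
sequence of transitions, the \emph{run} of $w$:
\[
  \varepsilon=q_0\xrightarrow{a_1\mid z_1}q_1\xrightarrow{a_2\mid z_2}q_2
  \xrightarrow{a_3\mid z_3}\cdots
\]
Its \emph{output} is
$\theta(\tau_\Pb(w))=\theta(q_0,a_1)\,\theta(q_1,a_2)\cdots$. The run starts
outside $I$, outputs nothing until it enters $I$, and then stays in $I$.
Therefore, the first output letter, if any, begins with~$\square$. Every
output letter ends with an idempotent, with which the next one begins.

\head{Proof of Proposition~\ref{prop:eta}: definition of $\eta$ and first
item.}
Use the ideal of Lemma~\ref{lem:finideal}. At the end of the input, we empty
the buffer into one last letter:
\[
  \eta(w)=\theta(\tau_\Pb(w))\cdot b_{\sigma(w)},
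  \qquad\text{where } b_q=(e(q),\alpha(q),\square).
\]
This word is well-formed by the above description of the output. (If the run
never enters~$I$, it is the single letter $(\square,\alpha(w),\square)$.) For
every transition $q\xrightarrow{a\mid z}r$, we get from~\eqref{eq:value}
and~(b) that
\[
  \eval(\theta(q,a))\,\alpha(r)=e(q)\,\alpha(zr)=e(q)\,\alpha(qa)
  =\alpha(q)\,\alpha(a).
\]
By induction along the run,
$\eval(\theta(\tau_\Pb(w)))\,\alpha(\sigma(w))=\alpha(w)$. Since
$\eval(b_q)=\alpha(q)$ by~(b), this says that $\eval(\eta(w))=\alpha(w)$.

\head{Proof of Proposition~\ref{prop:eta}: second item.}
For $K\in\Cs(\Aw)$, the definition of $\eta$ gives
\[
  \eta\inv(K)=\bigcup_{q}\Bigl(\sigma\inv(q)\cap
  \tau_\Pb\inv\bigl(\theta\inv(Kb_q\inv)\bigr)\Bigr),
\]
where $q$ ranges over the buffers. Each $\theta\inv(Kb_q\inv)$ is in $\Cs$, by
closure under right quotient and inverse image. Hence
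$\eta\inv(K)\in\Cs\circ\su_{|M|}$. This proves the proposition, and with it
Theorem~\ref{thm:fin}.\qed

\begin{example}\label{ex:run}
Let $A=\{a,b,c\}$. Let $\alpha$ send all words with a factor $ab$ or $ba$ to a
zero~$0$, and identify two other distinct words exactly when both have length
at least~$2$ and they agree on their first letter and on their last letter.
The ideal of Lemma~\ref{lem:finideal} contains no letter. It contains $ab$ and
$ba$, and we may choose the idempotent $f=\alpha(cc)$ for both. The run of
$abab$ is
\[
  \varepsilon\xrightarrow{a\mid\varepsilon}a\xrightarrow{b\mid\varepsilon}ab
  \xrightarrow{a\mid a}ba\xrightarrow{b\mid b}ab,
\]
and
$\eta(abab)=(\square,f,f)\,(f,\alpha(a)f,f)\,(f,\alpha(b)f,f)\,(f,0,\square)$.
\end{example}

\section{The reduction for infinite words}\label{sec:inf}

In this section, we apply the same morphisms $\gamma$ and $\theta$ to
$\omega$-words. The one new point is to show that the transducer preserves
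infinite products.

\subsection{Enrichment and well-formed $\omega$-words}

For a class $\Cs$ of $\omega$-languages and a class $\Ds$ of languages,
$\Cs\circ\Ds$ consists of the sets $\tau_\Pb\inv(H)\subseteq A^\omega$, where
$\Pb$ is a $\Ds$-partition of $A^*$ and $H\in\Cs(\Pb\times A)$. Again,
$\Cs\circ\su$ is the increasing union of the classes $\Cs\circ\su_k$.

An \emph{$\omega$-semigroup}~\cite{pp} consists of a semigroup $S_+$ and a set
$S_\omega$, with a product $S_+\times S_\omega\to S_\omega$ and an infinite
product $(S_+)^\omega\to S_\omega$. These products are associative. In
particular, an infinite product is unchanged when its factors are grouped into
finite blocks. Fix a morphism $\alpha:(A^+,A^\omega)\to(S_+,S_\omega)$ into a
finite $\omega$-semigroup. Thus,
$\alpha(u_1u_2\cdots)=\alpha(u_1)\alpha(u_2)\cdots$ for nonempty words $u_i$.
It \emph{recognizes} $L\subseteq A^\omega$ if $L=\alpha\inv(\alpha(L))$.

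Adjoining an identity to $S_+$ yields a monoid $M$ and a morphism
$\alpha:A^*\to M$, for which we keep the notation of Section~\ref{sec:fin}.
The alphabet used for $\omega$-words is
\[
  \Bw=(E\cup\{\square\})\times S\times E\ \subseteq\ \Aw .
\]
An $\omega$-word over $\Bw$ is \emph{well-formed} if it can be written
$(\square,s_1,e_1)(e_1,s_2,e_2)(e_2,s_3,e_3)\cdots$. We set
$\eval(b_1b_2\cdots)=\eval(b_1)\eval(b_2)\cdots\in S_\omega$. For $L$
recognized by $\alpha$, we write $\wf(L)$ for the set of well-formed
$\omega$-words $w$ with $\eval(w)\in\alpha(L)$.

\subsection{Main theorem for $\omega$-words}

\begin{theorem}[Place and Zeitoun~\cite{pz17}, for $n=2^{3|S_+|+1}$]
\label{thm:inf}
Let $\Cs$ be a lattice of $\omega$-languages closed under inverse image.
Assume that $\alpha:(A^+,A^\omega)\to(S_+,S_\omega)$ recognizes $L$ and all
members of the finite multiset $\Lb$. For every $n\ge2^{|S_+|}$, the following
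are equivalent:
\begin{enumerate}
\item[(1)] $(L,\Lb)$ is $(\Cs\circ\su)$-coverable.
\item[(2)] $(L,\Lb)$ is $(\Cs\circ\su_n)$-coverable.
\item[(3)] $(\wf(L),\wf(\Lb))$ is $\Cs$-coverable.
\end{enumerate}
\end{theorem}

Remark~\ref{rem:sep} applies here too, and $(2)\Rightarrow(1)$ is again
trivial.

\subsection{From $(\Cs\circ\su)$-covers to $\Cs$-covers}

Assume (1), and choose $k\ge1$ such that $(L,\Lb)$ is
$(\Cs\circ\su_k)$-coverable. The morphism $\gamma$ of Section~\ref{sec:gamma}
sends each $b\in\Bw$ to a nonempty word with image $\eval(b)$. Hence it sends a
well-formed $\omega$-word $w$ to an $\omega$-word with image $\eval(w)$.

Let $\Pb$ be an $\su_k$-partition, and restrict the associated morphism
$\beta$ to $\Bw^*$. The proof of~\eqref{eq:beta} only uses the fact that $b_1$
begins with $\square$, and that for $i>1$, the letter $b_i$ begins with the
idempotent ending $b_{i-1}$. It therefore gives $\tau_\Pb(\gamma(w))=\beta(w)$
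for well-formed $\omega$-words $w$. For $H\in\Cs(\Pb\times A)$, we get
$\gamma(w)\in\tau_\Pb\inv(H)$ if and only if $w\in\beta\inv(H)$. So the
restriction of $\gamma$ to well-formed $\omega$-words pulls $\Cs\circ\su_k$
back to $\Cs$, and Lemma~\ref{lem:pull} yields~(3).

\subsection{From $\Cs$-covers to $(\Cs\circ\su)$-covers}

Let $d=2^{|S_+|}$. By Lemma~\ref{lem:pull}, the implication
$(3)\Rightarrow(2)$ is a consequence of the following statement.

\begin{proposition}\label{prop:ieta}
There is a map $\eta:A^\omega\to\Bw^\omega$ such that:
\begin{enumerate}
\item[(1)] $\eta(w)$ is well-formed and $\eval(\eta(w))=\alpha(w)$ for all
  $w\in A^\omega$.
\item[(2)] $\eta$ pulls $\Cs$ back to $\Cs\circ\su_d$.
\end{enumerate}
\end{proposition}

\begin{remark}
An arbitrary anchored ideal will not do, because the buffer is never emptied.
In Example~\ref{ex:run}, the output on $(ab)^\omega$ has the same value as
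$cc(accbcc)^\omega$, in which neither $ab$ nor $ba$ occurs. We therefore use
only idempotents that are images of factors of the input.
\end{remark}

\begin{lemma}\label{lem:infideal}
There is an anchored ideal of delay $d$ in which every transition
$q\xrightarrow{a\mid z}r$ satisfies
\begin{equation}\label{eq:absorb}
  e(q)\,\alpha(z)\,e(r)=\alpha(z)\,e(r).
\end{equation}
\end{lemma}

We use the lemma to prove the proposition, and establish it afterwards.

\head{Proof of Proposition~\ref{prop:ieta}: definition of $\eta$ and second
item.}
Build $\Pb$ and $\theta$ as in Section~\ref{sec:eta} from the ideal $I$ of
Lemma~\ref{lem:infideal}. All letters output by $\theta$ lie in $\Bw$, so we
view it as a morphism into $\Bw^*$. Define
\[
  \eta(w)=\theta(\tau_\Pb(w)).
\]
By (c), the run of $w$ satisfies $q_i\in I$ for all $i\ge d$. Hence $\eta(w)$
is infinite, and it is well-formed by the description of the output. For
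$K\in\Cs(\Bw)$, we have
$\eta\inv(K)=\tau_\Pb\inv(\theta\inv(K))\in\Cs\circ\su_d$.

\head{Proof of Proposition~\ref{prop:ieta}: first item.}
Cut the run of $w$ into consecutive segments of $d$ transitions, numbered
$0,1,2,\dots$ Let $p_j=q_{jd}$ be the buffer at the start of segment~$j$, let
$u_j$ be the word read in this segment, and let $v_j=z_{jd+1}\cdots z_{jd+d}$
be the word that leaves the buffer. Then
\[
  p_ju_j=v_jp_{j+1}.
\]
As $|p_{j+1}|\le d=|u_j|$, the word $p_j$ is a prefix of $v_j$. For $j\ge1$,
we have $p_j\in I$, so $v_j$ is nonempty and, by (b),
\begin{equation}\label{eq:block}
  e(p_j)\,\alpha(v_j)=\alpha(v_j).
\end{equation}
Moreover, $u_0\cdots u_j=v_0\cdots v_jp_{j+1}$ for all $j$, so
$w=v_0v_1v_2\cdots$.

By~\eqref{eq:value} and~\eqref{eq:absorb}, the output of the $i$-th transition
has value $\alpha(z_i)e(q_i)$. In the product of these values over
segment~$j$, Equation~\eqref{eq:absorb} deletes all the inserted idempotents
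but the last, from left to right. So the output of this segment has value
$\alpha(v_j)e(p_{j+1})$. We now move the parentheses and
apply~\eqref{eq:block}:
\begin{align*}
  \eval(\eta(w))
  &=\bigl(\alpha(v_0)e(p_1)\bigr)\bigl(\alpha(v_1)e(p_2)\bigr)
    \bigl(\alpha(v_2)e(p_3)\bigr)\cdots\\
  &=\alpha(v_0)\bigl(e(p_1)\alpha(v_1)\bigr)
    \bigl(e(p_2)\alpha(v_2)\bigr)\cdots\\
  &=\alpha(v_0)\,\alpha(v_1)\,\alpha(v_2)\cdots=\alpha(w).
\end{align*}
Here, the factor $\alpha(v_0)$ is omitted if $v_0$ is empty.\qed

\begin{proof}[Proof of Lemma~\ref{lem:infideal}]
For $v\in A^*$, let $\Pi(v)\subseteq S$ be the set of images of the nonempty
prefixes of $v$. Let $I$ consist of the words $v$ such that $\Pi(v)$ contains
an idempotent, and let $e(v)$ be the image of the shortest nonempty prefix of
$v$ whose image is idempotent. Then (a) and (b) are clear.

For (c), a word of length $d\ge2^{|S|}$ has two suffixes $v$ and $xv$, with
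$x\ne\varepsilon$, such that $\Pi(v)=\Pi(xv)$. Now $\Pi(xv)$ contains
$\alpha(x)$ and includes $\alpha(x)\Pi(v)$. Hence $\Pi(v)$ contains every
positive power of $\alpha(x)$. One of these is idempotent, so $v\in I$.

Finally, consider a transition, with $qa=zr$. If $q\notin I$,
then~\eqref{eq:absorb} is trivial. Assume that $q\in I$, so that $r\in I$. If
$z=\varepsilon$, then $r=qa$, so $e(r)=e(q)$ and~\eqref{eq:absorb} holds.
Otherwise, $r=ya$ for a proper suffix $y$ of $q$. As $q$ is a buffer,
$y\notin I$. Hence the only nonempty prefix of $r$ with an idempotent image is
$r$ itself, and $e(r)=\alpha(r)$. Then $\alpha(z)e(r)=\alpha(q)\alpha(a)$,
and~\eqref{eq:absorb} follows from~(b).
\end{proof}

The proof of Theorem~\ref{thm:inf} is complete.

\section{Conclusion}

Both versions of the transfer theorem follow from one transducer, applied to
two ideals. For finite words, the image of the buffer only has to absorb an
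idempotent on its left. For infinite words, the buffer begins with a factor
whose image is that idempotent. Since the reduction is unchanged, the
consequences drawn in~\cite{pz17} for logics with successor follow as they do
there.

The delay obtained for infinite words is still exponential, because the
transducer waits for an idempotent factor. It would be interesting to know
whether a linear delay suffices in that setting too.

\end{document}
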